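\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\dom{\mathcal{D}}
\newcommand\Mx{\mathcal{M}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

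\begin{document}

\title[$L^p$-spectral multipliers for Maxwell operators]{The exact range of $L^p$-spectral multipliers for Maxwell operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p\in(1,\infty)$ for which a H\"ormander type multiplier theorem holds for the Maxwell operator on a bounded Lipschitz domain in $\R^3$, when permittivity and permeability are bounded, measurable and hermitian. The range is governed by a scalar heat semigroup and, for $p>2$, by the Helmholtz projection. For real permittivity we also prove a weak type $(1,1)$ estimate on divergence-free fields. The smoothness condition $s>3|1/p-1/2|$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Every bounded Borel function of a self-adjoint operator is bounded on $L^2$. A spectral multiplier theorem says for which exponents $p$, and under how much smoothness of the function, boundedness persists on $L^p$. For the Laplacian, H\"ormander's theorem \cite{Hor} covers all $p\in(1,\infty)$. For systems with rough coefficients on rough domains only a subinterval can be expected. In this paper we find this interval for the Maxwell operator.

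Let $\Om\subset\R^3$ be a bounded Lipschitz domain filled with a medium of permittivity $\eps$ and permeability $\mu$. If the boundary is a perfect conductor, the magnetic induction $u$ solves $\partial_t^2u+Mu=0$, where
\[
Mu=\rot\eps^{-1}\rot\mu^{-1}u
\]
acts on fields with $\div u=0$ in $\Om$ and $\nu\cdot u=0$, $\nu\times\eps^{-1}\rot\mu^{-1}u=0$ on $\partial\Om$. Throughout, $\eps,\mu\in L^\infty(\Om,\C^{3\times3})$ are hermitian and uniformly positive definite. For $\mu=I$, P.C.\ Kunstmann and M.\ Uhl (\cite{KU}) proved a multiplier theorem of order $s>3|1/p-1/2|$ for $M$ in the range $3/2<p<3$.

We show, for arbitrary $\mu$, that this multiplier theorem holds for a given $p\in(1,\infty)$ if and only if the semigroup $(e^{-tM})_{t>0}$ is bounded on divergence-free $L^p$-fields. Moreover, this happens if and only if the heat semigroup of the \emph{scalar} Dirichlet operator $-\div\eps\nabla$ is bounded on $L^p$ and, in case $p>2$, the Helmholtz projection associated with $\mu$ is bounded on $L^p$ (cf.\ Theorem \ref{main}). In the setting of \cite{KU}, the set of exponents that are admissible for all data is therefore exactly $[6/5,3]$. For real $\eps$ it is exactly $(1,3]$, and it is $(1,\infty)$ if in addition $\Om$ is convex or $C^1$ (cf.\ Corollary \ref{ranges}). For real $\eps$ we also reach the endpoint $p=1$ (cf.\ Theorem \ref{endpoint}). The condition on $s$ cannot be relaxed, even for $\eps=\mu=I$ (cf.\ Theorem \ref{stokes}).

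The proof in \cite{KU} extends $M$ to an elliptic operator on all vector fields. We keep the divergence constraint instead, since for $p<2$ our results reach beyond the range of the Helmholtz projection. Section 3 provides a way of localizing divergence-free fields. The central step is Section 4, where we show that $\rot\eps^{-1}\rot$, taken modulo gradients, and $-\div\eps\nabla$ satisfy the same Gagliardo--Nirenberg inequalities. Section 5 turns these inequalities into weak type estimates, and Section 6 treats $p>2$.

We write $p'$ for the conjugate exponent and put
\[
\ga_p:=3\,|1/p-1/2|=\ga_{p'}.
\]
Functions on $\Om$ are extended by zero, and $(u,v):=\int u\cdot\overline v\,dx$. Balls $B$ and cubes $Q$ are taken in $\R^3$, with concentric dilates $cB$ and $cQ$, and $\av f_{q,B}:=|B|^{-1/q}\|f\|_{L^q(B)}$. Constants $c,C$ and those hidden in $\lesssim$, $\cong$ may depend on $\Om,\eps,\mu$ and the exponents, but not on scales or on the functions being estimated.

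\section{Spectral multiplier theorems}

We begin with the operators. Let $H(\rot)$ and $H(\div)$ be the maximal domains of $\rot$ and $\div$ in $L^2(\Om,\C^3)$. Fields that are smooth up to the boundary are dense in both. Hence the domain $H_0(\rot)$ of $\rot_0:=\rot^*$ consists of the fields whose zero extension has rotation in $L^2(\R^3,\C^3)$. For $1\le p<\infty$ let $L^p_\si$ be the space of all $u\in L^p(\Om,\C^3)$ whose zero extension is divergence-free on $\R^3$. Then $L^2_\si$ is the orthogonal complement of the closed space $\nabla H^1(\Om)$. Put
\[
K:=\rot_0\eps^{-1}\rot,\qquad L:=K\mu^{-1},\qquad \La:=-\div\eps\nabla,
\]
where the scalar operator $\La$ has form domain $H^1_0(\Om)$. These operators are non-negative and self-adjoint in $L^2$; for $L$ we use the inner product $(u,v)_\mu:=(\mu^{-1}u,v)$ with norm $\|\cdot\|_\mu$. The \emph{Helmholtz projection} $\P$ is the $(\cdot,\cdot)_\mu$-orthogonal projection onto $L^2_\si$. Its kernel $\mu\nabla H^1(\Om)$ lies in the kernel of $L$, so $L^2_\si$ reduces $L$. The \emph{Maxwell operator} $M$ is the part of $L$ in $L^2_\si$. For $\mu=I$ it is the operator $M_2$ of \cite{KU}.

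Fix $0\le\omega\in C_c^\infty(1/4,1)$ with $\sum_{n\in\Z}\omega(2^{-n}\la)=1$ for $\la>0$. For $s>0$ and $F\colon[0,\infty)\to\C$ let
\[
\|F\|_{(s)}:=\sup_{n\in\Z}\|\omega F(2^n\cdot)\|_{C^s}+|F(0)|.
\]
We study the estimate
\begin{equation}\label{H}
\|F(M)u\|_p\le C\,\|F\|_{(s)}\|u\|_p\qquad(u\in L^2_\si\cap L^p_\si),
\end{equation}
with $C$ independent of $F$. The space $L^2_\si\cap L^p_\si$ is dense in $L^p_\si$ (cf.\ Lemma \ref{dec}), and boundedness on $L^p_\si$ always refers to an estimate on this subspace. The following was derived from generalized Gaussian estimates and the abstract multiplier theorem of \cite{KU2}; see also \cite{COSY,DOS} for such theorems.

\begin{fact}\cite[Section 3]{KU}\label{old}
Let $\mu=I$ and $s>\ga_p$. Then \eqref{H} holds for $3/2<p<3$. If $\Om$ is convex or $C^{1,1}$, it holds for $6/5<p<6$.
\end{fact}

The closest later work is due to A.\ McIntosh and S.\ Monniaux (\cite{MM}) and concerns the holomorphic functional calculus, which is weaker than \eqref{H}. They showed that the Hodge--Dirac operator has such a calculus exactly where the Hodge decomposition of forms of all degrees holds, and that on closed or coclosed forms one can go one Sobolev exponent lower. They also allow measurable coefficients; see \cite{FMP} for the whole space. For $\eps=\mu=I$ their range is $1<p<p^H$ with some $p^H>3$. For the same constant coefficients, P.C.\ Kunstmann (\cite{Ku}) obtained a H\"ormander calculus on uniform $C^{2,1}$-domains. Our main result is the following.

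\begin{theorem}\label{main}
For $p\in(1,\infty)$ the following assertions are equivalent.
\begin{enumerate}
\item[\bf a)] The estimate \eqref{H} holds for every $s>3|1/p-1/2|$.
\item[\bf b)] The operators $e^{-tM}$, $0<t\le1$, are uniformly bounded on $L^p_\si$.
\item[\bf c)] The operators $e^{-t\La}$, $0<t\le1$, are uniformly bounded on $L^p(\Om)$ and, if $p>2$, the projection $\P$ is bounded on $L^p(\Om,\C^3)$.
\end{enumerate}
There is $\delta=\delta(\Om,\eps)>0$ such that they hold for all $p\in(6/5-\delta,2]$.
\end{theorem}

\begin{theorem}\label{endpoint}
Let $\eps$ be real. Then \eqref{H} holds for all $p\in(1,2]$ and $s>\ga_p$, and for $s>3/2$
\[
\bigl|\{|F(M)u|>\al\}\bigr|\le C\al^{-1}\|F\|_{(s)}\|u\|_1\qquad(u\in L^2_\si,\ \al>0).
\]
Moreover, $(e^{-tM})_{t>0}$ extends to a bounded analytic $C_0$-semigroup of angle $\pi/2$ on $L^1_\si$.
\end{theorem}

\begin{coro}\label{ranges}
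Let $\mu=I$. There is $\delta=\delta(\Om,\eps)>0$ such that \eqref{H} holds for $s>\ga_p$ and $p$ in the following intervals:
\[
\begin{array}{l|cc}
&\eps\text{ hermitian}&\eps\text{ real}\\\hline
\Om\text{ Lipschitz}&(6/5-\delta,\,3+\delta)&(1,\,3+\delta)\\
\Om\text{ convex or }C^1&(6/5-\delta,\,6+\delta)&(1,\infty)
\end{array}
\]
The numbers $6/5$, $3$ and $6$ are optimal. For every $p\notin[6/5,6]$ and every $\Om$ there is a hermitian $\eps$ such that \eqref{H} fails for all $s$. For every $p>3$ there is a Lipschitz domain on which it fails for all $\eps$ and all $s$.
\end{coro}

\begin{remark}
(1) For $p\le2$ the permeability has no influence on the validity of the multiplier theorem.

(2) Theorem \ref{endpoint} does not come from Gaussian kernel bounds for $e^{-tM}$. By Corollary \ref{ranges}, the same semigroup may be unbounded on $L^p_\si$ for a given $p>3$.

(3) Theorem \ref{endpoint} uses the De Giorgi--Nash theorem for a scalar potential. This device is well known in the regularity theory of Maxwell's equations, cf.\ \cite{Al,KK}. Theorem \ref{main} does not use it.
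\end{remark}

\section{Smoothing operators and finite propagation speed}

Since $\Om$ is Lipschitz, there are $k\in C_c^\infty(\R^3,\R^3)$ with $|k|\le1$ and $\kappa,r_0\in(0,1]$ such that, for $|z|<\kappa$ and $0\le\tau\le r_0$,
\begin{equation}\label{cone}
x\notin\Om\ \Rightarrow\ x+\tau(k(x)+z)\notin\Om,\qquad
x\in\Om\ \Rightarrow\ x-\tau(k(x)+z)\in\Om.
\end{equation}
One obtains $k$ by gluing the outward axes of the boundary charts with a partition of unity. We may assume $r_0\operatorname{Lip}(k)\le1/4$. Mollifiers based on such fields, also with variable radius, are familiar from finite element theory (cf.\ \cite{EG,Li}). We need the associated homotopy formula. Let
\[
I_rf(x):=\int_{B(x,2r)}\frac{|f(y)|}{|x-y|^2}\,dy.
\]

\begin{lemma}\label{homotopy}
Let $h\colon\R^3\to[0,r_0]$ satisfy $\operatorname{Lip}(h)\le1/8$, let $1\le p<\infty$, and fix a sign $\pm$. There are linear operators $S,T$ on differential forms on $\R^3$, independent of $p$ and bounded on $L^p$, such that
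\begin{equation}\label{cartan}
u=Su+dTu+Tdu\qquad\text{whenever }u,du\in L^p.
\end{equation}
Almost everywhere on $\{h=0\}$ we have $Su=u$, $Tu=0$, and almost everywhere on $\{h>0\}$
\begin{equation}\label{ptw}
|Su(x)|\lesssim\av u_{1,B(x,2h(x))},\qquad|Tu(x)|\lesssim I_{h(x)}u(x).
\end{equation}
For the sign $+$, $Su$ and $Tu$ vanish outside $\Om$ if $u$ does. For the sign $-$, their restrictions to $\Om$ depend only on $u|_\Om$. All bounds are independent of $h$.
\end{lemma}

\begin{proof}
Put $X_z:=\pm h\,(k+z)$ and $\varphi_{t,z}:=\mathrm{id}+tX_z$ for $0\le t\le1$, $|z|<\kappa$. As $\operatorname{Lip}(X_z)\le1/2$, the maps $\varphi_{t,z}$ are uniformly bi-Lipschitz. With $dm$ the normalized Lebesgue measure on $B(0,\kappa)$, define for an $l$-form $u$
\begin{align*}
Su&:=\int\varphi_{1,z}^*u\,dm(z),\\
Tu(\xi_2,\dots,\xi_l)&:=-\int\!\!\int_0^1(u\circ\varphi_{t,z})(X_z,D\varphi_{t,z}\xi_2,\dots,D\varphi_{t,z}\xi_l)\,dt\,dm(z),
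\end{align*}
and $Tu:=0$ if $l=0$. Both operators are bounded on $L^p$. For smooth $u$ and $h$, \eqref{cartan} is the average of Cartan's homotopy formula. The general case follows by mollifying first $h$, whose gradient then converges boundedly almost everywhere, and afterwards $u$. The substitution $y=\varphi_{t,z}(x)$ in the $z$-integral gives the first bound in \eqref{ptw} and
\[
|Tu(x)|\lesssim\int_0^{h(x)}\tau^{-3}\int_{B(x,2\tau)}|u|\,dy\,d\tau\lesssim I_{h(x)}u(x).
\]
The remaining claims follow from \eqref{cone} and from $\nabla h=0$ almost everywhere on $\{h=0\}$.
\end{proof}

Unless stated otherwise we take the sign $+$. For $h\equiv r\in(0,r_0]$ we write $S_r,T_r$. The inequalities of Young and Hardy--Littlewood--Sobolev give, for $p\le m$,
\begin{equation}\label{young}
\begin{gathered}
\|S_rf\|_m\lesssim r^{3/m-3/p}\|f\|_p,\qquad\|I_rf\|_6\lesssim\|f\|_2,\\
\|I_rf\|_m\lesssim r^{1+3/m-3/p}\|f\|_p\quad\text{if }1/p-1/m<1/3.
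\end{gathered}
\end{equation}

\begin{lemma}\label{dec}
Let $0<r\le r_0$ and $1\le p<\infty$.
\begin{enumerate}
\item[\bf a)] If $u\in L^p_\si$, then $u=Su+\rot Tu$ on $\R^3$ and $Su\in L^p_\si$. For $\chi\in C_c^\infty(\R^3)$,
\[
u_\chi:=\rot(\chi Tu)=\chi u-\chi Su+\nabla\chi\times Tu\in L^p_\si.
\]
Moreover, $S_ru$ is bounded and $S_ru\to u$ in $L^p$ as $r\to0$.
\item[\bf b)] Every $Y\in H_0(\rot)$ can be written as $Y=\nabla w+W$ with $w\in H^1_0(\Om)$ and $\|w\|_2+r^2\|W\|_6\lesssim r\|Y\|_2+r^2\|\rot Y\|_2$.
\item[\bf c)] Every $Y\in H(\div)$ can be written in $\Om$ as $Y=\rot w+W$ with $w\in H(\rot)$ and $\|w\|_2+r^2\|W\|_6\lesssim r\|Y\|_2+r^2\|\div Y\|_2$, all norms being taken on $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), regard $u$ as a closed $2$-form. The convergence is clear for continuous forms with compact support and extends by uniform boundedness. For b), regard $Y$ as a $1$-form, put $w:=T_rY$, $W:=S_rY+T_rdY$, and use \eqref{young}. For c), do the same with $Y$ as a $2$-form and the sign $-$, first for smooth $Y$ and then by density.
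\end{proof}

Let $\mathcal Q_r$ be the standard grid of cubes of side length $r$, and let $\|f\|_{q,r}$ be the $\ell^q$-norm of $(\|f\|_{L^2(Q)})_{Q\in\mathcal Q_r}$. By H\"older's inequality,
\begin{equation}\label{amalg}
\|f\|_{q,r}\le\|f\|_{m,r}\le r^{\ga_m}\|f\|_m\qquad(2\le m\le q\le\infty).
\end{equation}
Each $A\in\{K,L,\La\}$ has the form $\Ga^*\Ga$, with $\Ga=\eps^{-1/2}\rot$, $\eps^{-1/2}\rot\mu^{-1}$ and $\eps^{1/2}\nabla$, respectively. The next lemma is standard (cf.\ \cite{MMo}).

\begin{lemma}\label{speed}
There is $c_0>0$ such that for $A\in\{K,L,\La\}$, $r>0$ and even $G\colon\R\to\C$ the following holds.
\begin{enumerate}
\item[\bf a)] If $G$ is bounded and continuous with $\supp\widehat G\subset[-r,r]$, then $G(\sqrt A)f$ is supported within distance $c_0r$ of $\supp f$.
\item[\bf b)] If $G$ is a Schwartz function, then $G(r\sqrt A)$ and the closure of $rG(r\sqrt A)\Ga^*$ are bounded for $\|\cdot\|_{q,r}$, uniformly in $r$, $q$ and in $G$ from a bounded set of Schwartz functions.
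\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Pi=\bigl(\begin{smallmatrix}0&\Ga^*\\\Ga&0\end{smallmatrix}\bigr)$ is self-adjoint. Lipschitz functions $\eta$ preserve its domain, and $[\Pi,\eta]$ is multiplication by a matrix of norm at most $c_0|\nabla\eta|$. With $\phi:=\dist(\cdot,\supp f)$ and $\varrho>0$, differentiation of $\|e^{\varrho\phi}e^{it\Pi}g\|^2$ for $g\in\dom(\Pi)$ and density give $\|e^{\varrho\phi}e^{it\Pi}f\|\le e^{c_0\varrho|t|}\|f\|$. Letting $\varrho\to\infty$, we see that $e^{it\Pi}$ enlarges supports by at most $c_0|t|$. In particular $\|e^{it\Pi}f\|_{q,r}\lesssim(1+|t|/r)^3\|f\|_{q,r}$. The operators in b) are entries of $G(r\Pi)$ and $r\Pi G(r\Pi)$, so Fourier inversion proves b), and also a) for Schwartz functions. For general $G$ in a), multiply by $\Phi(\tau\cdot)$, with $\Phi$ as below, and let $\tau\to0$.
\end{proof}

From now on, $\Phi\ge0$ is a fixed even Schwartz function with $\Phi(0)=1$ and $\supp\widehat\Phi\subset[-1,1]$.

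\section{The Maxwell operator and the scalar Dirichlet operator}

We treat $K$ and $\La$ in parallel. Both have the form $A=d^*ad$, and we attach a space $X$ to each of them:
\[
\begin{array}{llll}
A=K:&d=\rot\text{ on }H(\rot),&a=\eps^{-1},&X=L^2_\si,\\
A=\La:&d=\nabla\text{ on }H^1_0(\Om),&a=\eps,&X=L^2(\Om).
\end{array}
\]
For $2\le q\le\infty$ and $w\in L^2$ put
\[
[w]_q:=\sup\{|(w,u)|:\ u\in X,\ \|u\|_{q'}\le1\}.
\]
If $[w]_q<\infty$, the Hahn--Banach theorem provides $\tilde w\in L^q$ with $w-\tilde w\perp X$ and $\|\tilde w\|_q=[w]_q$. We call $\tilde w$ a \emph{minimal representative} of $w$. For $\La$ it equals $w$, and for $K$ it differs from $w$ by a gradient. Passing to $\tilde w$ does not change $dw$, $Aw$ or any $[w]_m$.

\begin{definition}
The operator $A\in\{K,\La\}$ satisfies $(G_q)$ if
\[
[w]_q\lesssim r^{-\ga_q}\bigl(\|w\|_2+r^2\|Aw\|_2\bigr)\qquad(w\in\dom(A),\ 0<r\le r_0).
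\]
\end{definition}

For every $\mu$, the condition $(G_q)$ for $K$ is equivalent to
\begin{equation}\label{res}
\|(1+r^2M)^{-1}u\|_2\lesssim r^{-\ga_q}\|u\|_{q'}\qquad(u\in L^2_\si,\ 0<r\le r_0).
\end{equation}
Indeed, $f:=(1+r^2L)\mu w$ runs through $L^2$ as $w$ runs through $\dom(K)$. We have $\|f\|_2\cong\|w\|_2+r^2\|Kw\|_2$ and $(w,u)=(f,(1+r^2M)^{-1}u)_\mu$. Taking $\mu=I$, and arguing likewise for $\La$, we see that in both cases $(G_q)$ is also equivalent to \eqref{res} with $A,X$ in place of $M,L^2_\si$.

We shall use Gehring's lemma. By Young's inequality, the following is a special case of the version of M.\ Giaquinta and G.\ Modica.

\begin{fact}\cite[Chapter V, Proposition 1.1]{Gi}\label{gehring}
Let $1\le m<q<\infty$, $c\ge2$ and $g\in L^q(2B_0)$. Assume that $\av g_{q,B}^q\le N\av g_{q,cB}^{q-1}\av g_{m,cB}$ for all balls with $cB\subset2B_0$. Then $\av g_{\tilde q,B_0}\le C\av g_{q,2B_0}$, where $\tilde q>q$ and $C$ depend only on $m,q,c,N$.
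\end{fact}

\begin{lemma}\label{open}
Let $A\in\{K,\La\}$.
\begin{enumerate}
\item[\bf a)] We have $[w]_q\lesssim r^{-\ga_q}\|w\|_2+\|I_r(dw)\|_q$ for $w\in\dom(d)$, $r\le r_0$. In particular, $(G_6)$ holds.
\item[\bf b)] If $(G_q)$ holds and $2\le m\le q$, then
\begin{equation}\label{Gloc}
[w]_m\lesssim r^{-\ga_m}\bigl(\|w\|_{m,r}+r^2\|Aw\|_{m,r}\bigr)\qquad(w\in\dom(A),\ r\le r_0).
\end{equation}
In particular, $(G_m)$ holds.
\item[\bf c)] If $(G_q)$ holds and $2<q<\infty$, then $(G_{\tilde q})$ holds for some $\tilde q>q$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $\La$ use $w=S_rw+T_r\nabla w$. For $K$ use
\begin{equation}\label{parts}
(w,u)=(w,S_ru)+(\rot w,T_ru)\qquad(w\in H(\rot),\ u\in L^2_\si),
\end{equation}
together with \eqref{ptw}, \eqref{young} and the symmetry of the kernel of $I_r$. Then $(G_6)$ follows from $\|I_r(dw)\|_6\lesssim\|dw\|_2\lesssim r^{-1}\|w\|_2+r\|Aw\|_2$.

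b) Let $B$ be a ball of radius $r$, and let $u\in X$ be supported in $3B$. With $\Psi(\la):=(1-\Phi(\la))/\la^2$ we have $u=\Phi(r\sqrt A)u+r^2A\Psi(r\sqrt A)u$. Both $\Phi$ and $\Psi$ are $O((1+\la^2)^{-1})$, and $\supp\widehat\Psi\subset[-1,1]$ by the Paley--Wiener theorem. Lemma \ref{speed} a), \eqref{res} for $A$, and $r^{-\ga_q}\|u\|_{q'}\lesssim r^{-\ga_m}\|u\|_{m'}$ yield, with some $c\ge4$,
\begin{equation}\label{local}
|(w,u)|\lesssim r^{-\ga_m}\|u\|_{m'}\bigl(\|w\|_{L^2(cB)}+r^2\|Aw\|_{L^2(cB)}\bigr).
\end{equation}
Now let $u\in X$ be arbitrary. For $\La$, apply \eqref{local} to the restrictions of $u$ to the cubes $Q\in\mathcal Q_r$ and sum by H\"older's inequality. For $K$, take a smooth partition of unity with $\supp\chi_Q\subset2Q$ and $|\nabla\chi_Q|\lesssim1/r$. Lemma \ref{dec} a) with $h\equiv r$ gives $u=S_ru+\sum_Qu_{\chi_Q}$, where
\[
r^{\ga_m}\|S_ru\|_{L^2(Q)}+\|u_{\chi_Q}\|_{m'}\lesssim\|u\|_{L^{m'}(6Q)}.
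\]
Apply \eqref{local} to each $u_{\chi_Q}$, estimate $(w,S_ru)$ cube by cube, and sum in the same way.

c) Let $w_0\in\dom(A)$ and let $w\in L^q$ be a minimal representative. Fix $m\in[2,q)$ with $1/m-1/q<1/3$. We claim that for balls $B$ of radius $r\le r_0$
\begin{equation}\label{RH}
\av w_{q,B}^q\lesssim\av w_{q,cB}^{q-1}\bigl(\av w_{m,cB}+r^{1/2}\|Aw\|_{L^2(cB)}\bigr).
\end{equation}
For $\La$ this is immediate from \eqref{local} with the exponent $q$. For $K$, minimality implies $\|w+\nabla\phi\|_q\ge\|w\|_q$ for all $\phi\in C^\infty(\overline\Om)$. Therefore $u:=|w|^{q-2}w$ belongs to $L^{q'}_\si$. Choose $0\le\chi\le1$ in $C_c^\infty(2B)$ with $\chi=1$ on $B$ and $|\nabla\chi|\lesssim1/r$. Then
\[
\int_B|w|^q\le(w,\chi u)=(w,u_\chi)+(w,\chi S_ru-\nabla\chi\times T_ru).
\]
We may apply \eqref{local} with the exponent $q$ to $u_\chi$, since $w\in L^q$ and $S_\tau u_\chi\to u_\chi$ in $L^{q'}$ as $\tau\to0$. Here $\|u_\chi\|_{q'}\lesssim\|u\|_{L^{q'}(4B)}$. By \eqref{young}, the last term is at most $C|B|\av w_{m,2B}\av u_{q',4B}$. As $\av u_{q',4B}=\av w_{q,4B}^{q-1}$, we obtain \eqref{RH}.

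Let $B_0$ have radius $R\le r_0$. By \eqref{RH}, Fact \ref{gehring} applies to $g:=|w|+R^{1/2}\|Aw\|_{L^2(2B_0)}$ and gives
\[
\|w\|_{L^{\tilde q}(B_0)}\lesssim R^{-\ga_{\tilde q}}\bigl(R^{\ga_q}\|w\|_{L^q(2B_0)}+R^2\|Aw\|_{L^2(2B_0)}\bigr).
\]
Take the $\ell^{\tilde q}$-norm over a covering by such balls with bounded overlap of the $2B_0$. This yields $[w_0]_{\tilde q}\lesssim R^{-\ga_{\tilde q}}(R^{\ga_q}[w_0]_q+R^2\|Aw_0\|_2)$, and $(G_q)$ finishes the proof.
\end{proof}

Next we relate $(G_q)$ to the semigroups. One direction is Nash's classical argument.

\begin{lemma}\label{semi}
Let $1\le p\le2$. The operators $e^{-tM}$, $0<t\le1$, are uniformly bounded on $L^p_\si$ if and only if $K$ satisfies $(G_{p'})$. In this case $e^{-zM}$ is uniformly bounded on $L^p_\si$ in every sector $|\arg z|\le\theta<\pi/2$. The same holds with $\La$ in place of $M$ and $K$, and $L^p(\Om)$ in place of $L^p_\si$.
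\end{lemma}

\begin{proof}
Write $\ga=\ga_p$ and assume that the semigroup is bounded. For $v\in\dom(M)$, \eqref{parts} with $w=\mu^{-1}v$ and $u=v$ gives the Nash inequality
\[
\|v\|_\mu\lesssim r^{-\ga}\|v\|_p+r\|M^{1/2}v\|_\mu\qquad(r\le r_0).
\]
Let $u\in L^2_\si$ and $\varphi(t):=t^{\ga/2}\|e^{-tM}u\|_\mu$. Insert $v=e^{-tM}u$ and $r=\theta\sqrt t$, and use $\|M^{1/2}v\|_\mu\le t^{-1/2}\|e^{-tM/2}u\|_\mu$. We get $\varphi(t)\le C\theta^{-\ga}\|u\|_p+C\theta\varphi(t/2)$ for $t\le1$. As $\varphi$ is bounded on $(0,1]$, a small $\theta$ gives $\varphi\lesssim\|u\|_p$ there. Hence $\|e^{-tM}u\|_2\lesssim\min\{1,t\}^{-\ga/2}\|u\|_p$ for all $t>0$. Since $\ga<2$, the formula $(1+r^2M)^{-1}=\int_0^\infty e^{-t}e^{-tr^2M}dt$ yields \eqref{res}.

Conversely, assume $(G_{p'})$. Let $|\arg z|\le\theta$, $r:=|z|^{1/2}\le r_0$, $f\in L^{p'}$ and $w:=\mu^{-1}e^{-\bar zL}f$. By \eqref{Gloc}, Lemma \ref{speed} b) and \eqref{amalg}, we have $[w]_{p'}\lesssim r^{-\ga}\|f\|_{p',r}\le\|f\|_{p'}$. Thus $|(e^{-zM}u,f)_\mu|=|(u,w)|\lesssim\|u\|_p\|f\|_{p'}$ for $u\in L^2_\si$. If $|z|>r_0^2$, use $\|e^{-zM}u\|_p\lesssim\|e^{-zM}u\|_2\lesssim\|(1+r_0^2M)^{-1}u\|_2$ and \eqref{res}.

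For $\La$ the Nash inequality follows from $v=S_rv+T_r\nabla v$, and the rest is unchanged.
\end{proof}

For real coefficients we need the De Giorgi--Nash estimate up to the boundary, in rescaled form.

\begin{fact}\cite[Theorems 8.24 and 8.29]{GT}\label{DG}
Let $\eps$ be real. There is $\al\in(0,1/2)$ such that every $w\in H^1_0(\Om)$ with $\div\eps\nabla w=\div f$ in $\Om$, $f\in L^6$, satisfies
\[
|w(x)-w(y)|\lesssim(|x-y|/r)^\al\,r^{-3/2}\bigl(\|w\|_2+r^2\|f\|_6\bigr)\qquad(x,y\in\R^3,\ r\le r_0).
\]
\end{fact}

We can now compare the two operators. The idea is that the flux of either one is, up to an error in $L^6$, the derivative of a potential for the other.

\begin{theorem}\label{transfer}
For $2\le q<\infty$, the operator $K$ satisfies $(G_q)$ if and only if $\La$ does. If $\eps$ is real, then $K$ satisfies $(G_\infty)$.
\end{theorem}

\begin{proof}
Let $A=d^*ad$ be one of the two operators and $A_1=d_1^*a^{-1}d_1$ the other. By Lemma \ref{open}, the first claim follows if we show that $(G_q)$ for $A$, with $6<q<\infty$, implies $(G_m)$ for $A_1$ for all $m\in(2,q)$.

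\smallskip
{\bf Step 1:} Fix $r\le r_0$ and $w_1\in\dom(A_1)$ with $\|w_1\|_2+r^2\|A_1w_1\|_2=1$. The flux $Y:=a^{-1}d_1w_1$ satisfies $r\|Y\|_2\lesssim1$. To prove $(G_m)$ for $A_1$, where $m=\infty$ is allowed, it suffices to find $\al>0$ with
\begin{equation}\label{goal}
\rho\,\|Y\|_{m,\rho}\lesssim(\rho/r)^{\ga_m+\al}\qquad(0<\rho\le r).
\end{equation}
Indeed, summing over $\rho=2^{-j}r$, $j\ge0$, we have $I_rY(x)\lesssim\sum_\rho\rho^{-1/2}\|Y\|_{L^2(B(x,2\rho))}$. Hence $\|I_rY\|_m\lesssim\sum_\rho\rho^{1-\ga_m}\|Y\|_{m,\rho}\lesssim r^{-\ga_m}$, and Lemma \ref{open} a) applies.

\smallskip
{\bf Step 2:} We have $Y\in H_0(\rot)$ if $A_1=K$, and $Y\in H(\div)$ if $A_1=\La$. Lemma \ref{dec} b), c) gives
\[
Y=dw+W,\qquad w\in\dom(d),\qquad\|w\|_2+r^2\|W\|_6\lesssim1.
\]
The spaces $\rot H(\rot)$ and $\nabla H^1_0(\Om)$ are orthogonal and $aY=d_1w_1$. Therefore
\begin{equation}\label{weak}
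(a(dw+W),d\phi)=0\qquad(\phi\in\dom(d)).
\end{equation}
Testing with $\phi=\chi^2w$, for a cut-off $\chi$ between $Q$ and $3Q$, yields the Caccioppoli inequality
\begin{equation}\label{cacc}
\rho\,\|Y\|_{L^2(Q)}\lesssim\|w\|_{L^2(3Q)}+\rho\,\|W\|_{L^2(3Q)}\qquad(Q\in\mathcal Q_\rho).
\end{equation}

\smallskip
{\bf Step 3:} Assume $(G_q)$ for $A=\Ga^*\Ga$, where $\Ga=a^{1/2}d$. By \eqref{weak}, the function $y_t:=Ae^{-tA}w$ is the image of $-a^{1/2}W$ under the closure of $e^{-tA}\Ga^*$. For $t=\rho^2\le r^2$, Lemma \ref{speed} b) and \eqref{amalg} give
\[
\|y_t\|_{q,\rho}+\rho^2\|Ay_t\|_{q,\rho}\lesssim\rho^{-1}\|W\|_{q,\rho}\le\|W\|_6\lesssim r^{-2}.
\]
So $[y_t]_q\lesssim t^{-\ga_q/2}r^{-2}$ by \eqref{Gloc}. From $w=e^{-r^2A}w+\int_0^{r^2}y_t\,dt$ and $\ga_q<2$ we conclude that $[w]_q\lesssim r^{-\ga_q}$.

Replace $w$ by a minimal representative. This preserves \eqref{weak} and hence \eqref{cacc}. By \eqref{amalg},
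\[
\rho\,\|Y\|_{q,\rho}\lesssim\rho^{\ga_q}\|w\|_q+\rho^2\|W\|_6\lesssim(\rho/r)^{\ga_q}.
\]
We also have $\rho\|Y\|_{2,\rho}=\rho\|Y\|_2\lesssim\rho/r$. Write $1/m=(1-\al)/q+\al/2$, so that $\ga_m=(1-\al)\ga_q$. H\"older's inequality now gives \eqref{goal}.

\smallskip
{\bf Step 4:} Let $\eps$ be real, $A=\La$ and $A_1=K$. By \eqref{weak} and Fact \ref{DG}, the oscillation of $w$ on the closed cube $3Q$, $Q\in\mathcal Q_\rho$, is at most $C(\rho/r)^\al r^{-3/2}$. If $3Q\subset\Om$, we may subtract any constant from $w$ in \eqref{cacc}. Otherwise $w$ vanishes somewhere on $3Q$. In both cases $\rho\|Y\|_{L^2(Q)}\lesssim(\rho/r)^{3/2+\al}+(\rho/r)^2$. This is \eqref{goal} for $m=\infty$.
\end{proof}

\section{Weak type estimates}

The next proof combines a divergence-free Calder\'on--Zygmund decomposition with an $L^2$-argument that goes back to C.\ Fefferman (\cite{Fe}); see \cite{BK,COSY} for abstract versions of the latter. Related decompositions appear in \cite{Au} for gradients and in \cite{Sc} for closed forms. Let $\Mx_pf(x):=\sup_{B\ni x}\av f_{p,B}$.

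\begin{theorem}\label{weaktype}
Let $1\le p<2$ and $s>\ga_p$, and let $K$ satisfy $(G_{p'})$. Then, for $u\in L^2_\si$ and $p<m\le2$,
\[
\|F(M)u\|_{L^{p,\infty}}\lesssim\|F\|_{(s)}\|u\|_p,\qquad\|F(M)u\|_m\lesssim\|F\|_{(s)}\|u\|_m.
\]
\end{theorem}

\begin{proof}
We may assume that $s$ is not an integer and $\|F\|_{(s)}=1$. We shall prove that
\begin{equation}\label{distr}
\bigl|\{|F(M)u|>\al\}\bigr|\lesssim\al^{-2}\int_{\R^3}\min\{\al,\Mx_pu\}^2\,dx\qquad(\al>0).
\end{equation}
The right-hand side equals $2\al^{-2}\int_0^\al t\,|\{\Mx_pu>t\}|\,dt\lesssim\al^{-p}\|u\|_p^p$, which gives the first claim. For $p<m<2$, integration of \eqref{distr} against $\al^{m-1}d\al$ gives $\|F(M)u\|_m\lesssim\|\Mx_pu\|_m\lesssim\|u\|_m$. The case $m=2$ is trivial.

\smallskip
{\bf Step 1:} We decompose $u$. The set $O:=\{\Mx_pu>\al\}$ is open, and $|O|$ is bounded by the right-hand side of \eqref{distr}. If $O$ contains a ball of radius $r_0$, then $|\Om|\lesssim|O|$ and we are done. Otherwise we apply Lemma \ref{homotopy} with $h:=\frac18\dist(\cdot,\R^3\setminus O)$. Let $Q_i$ be the dyadic Whitney cubes of $O$, with side lengths $r_i\le r_0$. Let $(\chi_i)$ be an associated partition of unity, so that $|\nabla\chi_i|\lesssim1/r_i$, the supports have bounded overlap, and $h\cong r_i$ on $\supp\chi_i\subset2Q_i$. Put
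\[
g:=Su,\qquad b_i:=u_{\chi_i}=\chi_i(u-g)+\nabla\chi_i\times Tu.
\]
These fields belong to $L^2_\si$ by Lemma \ref{dec} a). Almost everywhere we have $u=g+\sum_ib_i$. The series converges in $L^2$, because $\sum_i|b_i|\lesssim\Mx_1u$ by \eqref{ptw}. For $x\in O$ the ball $B(x,9h(x))$ meets the complement of $O$, and so does a fixed dilate $cQ_i$ of each cube. Hence \eqref{ptw} and \eqref{young} give
\begin{equation}\label{CZ}
|g|\lesssim\min\{\al,\Mx_pu\},\qquad\|b_i\|_p\lesssim\|u\|_{L^p(cQ_i)}\lesssim\al|Q_i|^{1/p}.
\end{equation}

\smallskip
{\bf Step 2:} We decompose the even function $G(\la):=F(\la^2)$. Let $\zeta$ be even with $\widehat\zeta\in C_c^\infty(-1,1)$ and $\widehat\zeta=1$ near $0$, and put $G_r:=G*r\zeta(r\cdot)$. For $\la\ne0$, the Taylor polynomial $P_\la$ of $G$ at $\la$ of degree $\lfloor s\rfloor$ satisfies $|G(\la+t)-P_\la(t)|\lesssim|t/\la|^s$ for all $t\in\R$. For $|t|\le|\la|/2$ this is Taylor's theorem, and for larger $|t|$ each of the two terms obeys the bound. Since $\zeta$ has integral one and vanishing higher moments, we get $|G(\la)-G_r(\la)|\lesssim(1+r|\la|)^{-s}$.

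Fix $\si\in(\ga_p,s)$ and put $\Theta:=\Phi*(1+|\cdot|)^{-\si}$. Then $\Theta(\la)\cong(1+|\la|)^{-\si}$ and $\supp\widehat\Theta\subset[-1,1]$. We write
\begin{equation}\label{split}
G=G\,\Phi(r\cdot)+G_r\,(1-\Phi(r\cdot))+n_r\,\Theta(r\cdot),\qquad n_r:=\frac{(G-G_r)(1-\Phi(r\cdot))}{\Theta(r\cdot)}.
\end{equation}
Here $|n_r(\la)|\lesssim\min\{|r\la|^2,|r\la|^{\si-s}\}$, so that $\sum_{r\in2^\Z}|n_r|^2\lesssim1$. By the spectral theorem, \eqref{res} and \eqref{CZ},
\begin{equation}\label{bi}
\|\Phi(r_i\sqrt M)b_i\|_2+\|\Theta(r_i\sqrt M)b_i\|_2\lesssim\sum_{l\ge0}2^{-l\si}\|(1+4^{-l}r_i^2M)^{-1}b_i\|_2\lesssim\al|Q_i|^{1/2}.
\end{equation}
By Lemma \ref{speed} a), both fields on the left are supported in $cQ_i$.

\smallskip
{\bf Step 3:} We apply \eqref{split} with $r=r_i$ to $b_i$ and sum over $i$. For the first terms, let $f\in L^2$. By \eqref{bi} and the weak type $(2,2)$ of $\Mx_2$,
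\[
\sum_i|(\Phi(r_i\sqrt M)b_i,f)|\lesssim\al\sum_i|Q_i|\inf_{Q_i}\Mx_2f\le\al\int_O\Mx_2f\lesssim\al|O|^{1/2}\|f\|_2.
\]
Hence $\|\sum_iF(M)\Phi(r_i\sqrt M)b_i\|_2^2\lesssim\al^2|O|$. For the third terms we use the square summability of the $n_r$ and the bounded overlap of the cubes $cQ_i$ of a fixed size:
\[
\Bigl\|\sum_{r\in2^\Z}n_r(\sqrt M)\sum_{r_i=r}\Theta(r\sqrt M)b_i\Bigr\|_2^2\lesssim\sum_{r\in2^\Z}\Bigl\|\sum_{r_i=r}\Theta(r\sqrt M)b_i\Bigr\|_2^2\lesssim\al^2|O|.
\]
Applied to subfamilies of cubes, these bounds also show that both series converge in $L^2$. The second terms are supported in $\bigcup_icQ_i$ by Lemma \ref{speed} a), and this set has measure at most $C|O|$. Outside this set, $F(M)u$ is the sum of $F(M)g$ and the two series just estimated. Chebyshev's inequality and \eqref{CZ} give \eqref{distr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p\le2$]
The case $p=2$ is trivial, so let $p<2$. By Lemma \ref{semi} and Theorem \ref{transfer}, each of b) and c) is equivalent to $(G_{p'})$ for $K$. If this holds and $s>\ga_p$, Lemma \ref{open} provides $p_0<p$ with $s>\ga_{p_0}$ such that $(G_{p_0'})$ holds. Theorem \ref{weaktype} then gives a). Clearly a) implies b). Finally, by Lemma \ref{open}, $K$ satisfies $(G_q)$ for some $q>6$, which proves the last assertion of the theorem.
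\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
By Theorem \ref{transfer} and Lemma \ref{open} b), $K$ satisfies $(G_q)$ for all $q\in[2,\infty]$. So the multiplier estimates follow from the preceding proof and from Theorem \ref{weaktype} with $p=1$. Lemma \ref{semi} bounds $e^{-zM}$ on $L^1_\si$ in every sector of angle less than $\pi/2$. Analyticity and strong continuity carry over from $L^2_\si$, which is densely and continuously embedded in $L^1_\si$.
\end{proof}

\section{The Helmholtz projection}

For $p>2$ we have to show that the Helmholtz projection cannot be avoided. We use a special case of a theorem of Z.\ Shen.

\begin{fact}\cite[Theorem 3.1]{Sh}\label{shen}
Let $\mathcal T$ be a bounded sublinear operator on $L^2(\R^3)$, $2<q<\infty$ and $c_2>c_1>1$. Assume that $\av{\mathcal Tf}_{q,B}\lesssim\av{\mathcal Tf}_{2,c_1B}$ for all balls $B$ and all $f\in L^2$ vanishing on $c_2B$. Then $\mathcal T$ is bounded on $L^p(\R^3)$ for $2<p<q$.
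\end{fact}

\begin{theorem}\label{helm}
Let $2<p<\infty$. If the operators $e^{-tM}$, $0<t\le1$, are uniformly bounded on $L^p_\si$, then $\P$ is bounded on $L^p(\Om,\C^3)$.
\end{theorem}

\begin{proof}
{\bf Step 1:} We claim that, for $u\in\dom(M)$ and $r\le r_0$,
\begin{equation}\label{GNup}
\|u\|_p\lesssim N_r(u):=r^{-\ga_p}\bigl(\|u\|_\mu+r^2\|Mu\|_\mu\bigr).
\end{equation}
Let $\theta\in(0,1)$, $\rho:=\theta r$ and $\tau:=\theta^3r$. By Lemma \ref{dec} a), $u=v_1+u_1$ with
\[
v_1:=e^{-\rho^2M}S_\tau u,\qquad u_1:=(1-e^{-\rho^2M})u+e^{-\rho^2M}\rot_0T_\tau u.
\]
The hypothesis and \eqref{young} give $\|v_1\|_p\le C_\theta N_r(u)$. We have $\rot_0=\Ga^*\eps^{1/2}$, where $L=\Ga^*\Ga$. So the spectral theorem yields
\[
\|u_1\|_\mu+\rho^2\|Mu_1\|_\mu\lesssim\rho^2\|Mu\|_\mu+\rho^{-1}\|T_\tau u\|_2\lesssim\theta^2\bigl(\|u\|_\mu+r^2\|Mu\|_\mu\bigr).
\]
Thus $N_{\theta r}(u_1)\le C\theta^{2-\ga_p}N_r(u)\le\frac12N_r(u)$ for a fixed small $\theta$. Repeating the construction at the scales $\theta^nr$, we get $u=v_1+\dots+v_n+u_n$ with $\|v_n\|_p\lesssim2^{-n}N_r(u)$ and $\|u_n\|_\mu\le N_{\theta^nr}(u_n)\to0$. This proves \eqref{GNup}.

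\smallskip
{\bf Step 2:} For $u\in L^2_\si$ and a ball $B$ of sufficiently small radius $r$, there is $\tilde u\in L^2_\si$ with $\tilde u=u$ on $B$ and $\|\tilde u\|_2\lesssim\|u\|_{L^2(cB)}$.

If $B\cap\Om=\emptyset$, take $\tilde u=0$. If $2B\subset\Om$, let $\chi$ be a cut-off between $B$ and $2B$. Then $\nabla\chi\cdot u$ has mean zero on the shell $U:=2B\setminus\overline B$. Bogovski\u\i's theorem (\cite[Theorem III.3.1]{Ga}) provides $y\in H^1_0(U,\C^3)$ with $\div y=\nabla\chi\cdot u$ and $\|y\|_2\lesssim r\|\nabla\chi\cdot u\|_2$. Take $\tilde u:=\chi u-y$. In the remaining case, $B\subset B(x_0,3r)$ with $x_0\in\partial\Om$. Flatten the boundary near $x_0$ by a bi-Lipschitz map and transform $u$ as a $2$-form, which keeps it divergence-free. Then argue as before with the upper half of a shell of radius comparable to $r$, and transform back.

\smallskip
{\bf Step 3:} Let $f\in L^2$ and $u:=\P f=f+\mu\nabla\phi$ with $\phi\in H^1(\Om)$. Let $B$ have small radius $r$, and assume $f=0$ on $B':=(2+c_0)B$. Choose $\tilde u$ for $B'$ as in Step 2. If $g\in L^2$ is supported in $B$, then $y:=(1-\Phi(r\sqrt L))g$ is supported in $B'$. It belongs to $L^2_\si$ since $\Phi(0)=1$. Hence
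\[
\bigl((1-\Phi(r\sqrt L))\tilde u,g\bigr)_\mu=(\mu^{-1}\tilde u,y)=(\nabla\phi,y)=0.
\]
So $u=\Phi(r\sqrt M)\tilde u$ on $B$, and \eqref{GNup} gives $\av u_{p,B}\lesssim\av u_{2,cB}$ with some $c\ge2+c_0$.

By Fact \ref{gehring}, there is $q>p$ such that $\av u_{q,B}\lesssim\av u_{p,2B}\lesssim\av u_{2,2cB}$ for all small balls with $f=0$ on $2cB$. It follows that $\av u_{q,B}\lesssim\av u_{2,3cB}$ for every ball with $f=0$ on $4cB$. For radii up to $\operatorname{diam}\Om$ this is a covering argument. For larger radii, either $B\cap\Om=\emptyset$ or $f=0$ on $\Om$. Now apply Fact \ref{shen} to the entries of $\P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p>2$]
Since a) implies b), Theorem \ref{helm} shows that each of a), b), c) entails the boundedness of $\P$ on $L^p$, and hence on $L^{p'}$. So we may assume it. The $(\cdot,\cdot)_\mu$-adjoint of $F(M)\P$ is $\overline F(M)\P$, and $e^{-t\La}$ is self-adjoint. Therefore each of a), b), c) is equivalent to the same assertion for $p'<2$.
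\end{proof}

It remains to show that the exponent $6$ in Lemma \ref{open} a) is optimal. Unbounded solutions of scalar equations with complex coefficients in $\R^3$ were found by J.\ Frehse (\cite{Fr}). We need an example in which the matrix is hermitian.

\begin{lemma}\label{example}
For every $\Om$ and $q\in(6,\infty)$ there is a bounded, uniformly positive definite hermitian $\eps$ such that $\dom(\La)\not\subset L^q(\Om)$.
\end{lemma}

\begin{proof}
Assume $0\in\Om$. Put $\beta:=3/q<1/2$, $c:=3/(1-2\beta)$, $l:=1+\beta c$, and
\[
v:=\frac{x_1+ix_2}{|x|^{1+\beta}},\qquad J:=\nabla v+\frac v{|x|^2}\bigl((c+\beta)x+il\,e_3\times x\bigr).
\]
The fields $\xi:=|x|^{1+\beta}\nabla v$ and $\eta:=|x|^{1+\beta}J$ are smooth away from $0$ and homogeneous of degree $0$. In the spherical frame $(e_r,e_\vartheta,e_\varphi)$ they read
\[
\xi=e^{i\varphi}(-\beta\sin\vartheta,\ \cos\vartheta,\ i),\qquad\eta=e^{i\varphi}\bigl(c\sin\vartheta,\ \cos\vartheta,\ i(1+l\sin^2\vartheta)\bigr).
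\]
From this one computes
\[
\eta\cdot\overline\xi=2+(l-1-\beta c)\sin^2\vartheta=2,\qquad\div J=\bigl((1-\beta)c-2-l\bigr)|x|^{-2}v=0.
\]
The last identity holds across the origin because $|J|\lesssim|x|^{-1-\beta}$. Define
\[
\eps z:=\tfrac12(z\cdot\overline\eta)\,\eta+z-|\xi|^{-2}(z\cdot\overline\xi)\,\xi\qquad(z\in\C^3).
\]
This matrix is hermitian and non-negative. If $\eps z\cdot\overline z=0$, then $z$ is parallel to $\xi$ and orthogonal to $\eta$, so $z=0$. By compactness of the sphere, $\eps$ is bounded and uniformly positive definite. Moreover $\eps\nabla v=J$ and $v\in H^1_{\mathrm{loc}}(\R^3)$. If $\chi\in C_c^\infty(\Om)$ equals $1$ near $0$, then $\chi v\in\dom(\La)\setminus L^q(\Om)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranges}]
We check c) of Theorem \ref{main}. By Lemmas \ref{open} and \ref{semi} and duality, $e^{-t\La}$ is uniformly bounded on $L^p$ for $6/5-\delta<p<6+\delta$. For real $\eps$ it is contractive on every $L^p$. The Helmholtz projection for $\mu=I$ is bounded on $L^p$ for $2\le p<3+\delta$ (\cite[Theorem 11.1]{FMM}). It is bounded for all $p\in(1,\infty)$ if $\Om$ is $C^1$ (\cite{FMM}) or convex (\cite{GS}).

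Conversely, \eqref{H} for any single $s$ implies b), and hence c). For $p\notin[6/5,6]$, Lemma \ref{example} with $q=\max\{p,p'\}$ and Lemma \ref{semi} show that c) can fail. For $p>3$ there is a Lipschitz domain on which $\P$ is unbounded on $L^p$ (\cite[Theorem 12.2]{FMM}).
\end{proof}

\section{The Stokes operator with Hodge boundary conditions}

For $\eps=\mu=I$, the operator $M$ is the Stokes operator with Hodge boundary conditions. Here we can list all admissible pairs $(p,s)$, which shows that the order in Theorem \ref{main} is optimal. The necessity part is a random sign argument of a familiar kind; compare \cite{Sl} for general Fourier multipliers.

\begin{theorem}\label{stokes}
Let $\eps=\mu=I$, $p\in(1,\infty)\setminus\{2\}$ and $s>0$. Then \eqref{H} holds if and only if $s>3|1/p-1/2|$ and either $p<2$ or $\P$ is bounded on $L^p(\Om,\C^3)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and the duality argument in its proof, it suffices to show that \eqref{H} with $p<2$ forces $s>\ga_p$. Assume $0\in\Om$. Let $u=\rot(\phi e_j)$ with $\phi\in C_c^\infty(\R^3)$, and let $G$ be an even Schwartz function with $\widehat G$ compactly supported. The free wave $\cos(t\sqrt{-\Delta})u(\cdot/r)$ solves $y''+My=0$ as long as its support stays inside $\Om$. Hence $G(r\sqrt M)$ and $G(r\sqrt{-\Delta})$ agree on $u(\cdot/r)$ for small $r$. After rescaling, \eqref{H} gives
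\[
\|G(\sqrt{-\Delta})u\|_{L^p(\R^3)}\lesssim\|G(\sqrt\cdot\,)\|_{(s)}\|u\|_{L^p(\R^3)}.
\]
By density this holds for all Schwartz functions $\phi$ and all even Schwartz functions $G$.

Let $\widehat\phi=1$ on $\{1\le|\xi|\le2\}$ and $G(\la)=g(|\la|)/|\la|$ with $g\in C_c^\infty(1,2)$. The convolution kernel of $G(\sqrt{-\Delta})$ is $\mathcal K(x)=c|x|^{-1}\int g(\la)\sin(\la|x|)\,d\la$. Taking $j=1,2,3$, we get $\|\nabla\mathcal K\|_p\lesssim\|g\|_{C^s}$. Since $\widehat{\mathcal K}$ is supported in a fixed annulus, $\|\mathcal K\|_p\lesssim\|\nabla\mathcal K\|_p$. Thus
\begin{equation}\label{radial}
\int_0^\infty\Bigl|\int g(\la)\sin(\la t)\,d\la\Bigr|^pt^{2-p}\,dt\lesssim\|g\|_{C^s}^p.
\end{equation}

Split $(1,2)$ into $N$ equal intervals. Split the $n$-th of these into $2^n$ intervals of length $1/R_n$, where $R_n:=2^nN$, and call their midpoints $\la_{nk}$. Let $0\le\eta\in C_c^\infty(-1/2,1/2)$ be even with integral one, and put
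\[
g(\la):=\sum_{n,k}\pm R_n^{-s}\eta(R_n(\la-\la_{nk}))
\]
with independent random signs. The bumps have disjoint supports, so $\|g\|_{C^s}\lesssim1$. The inner integral in \eqref{radial} equals $\sum_{n,k}\pm R_n^{-s-1}\widehat\eta(t/R_n)\sin(\la_{nk}t)$, and $\widehat\eta\ge1/2$ on $[0,1]$. For $R_n/2<t<R_n$, Khintchine's inequality and $p<2$ show that the expectation of its $p$-th absolute power is at least
\[
c\,R_n^{-(s+1)p}\,2^{np/2}\cdot2^{-n}\sum_k\sin^2(\la_{nk}t).
\]
Integrating over these disjoint ranges of $t$, we obtain $N^{-p/2}\sum_{n=1}^NR_n^{p(\ga_p-s)}\lesssim1$. If $s\le\ga_p$, this gives $N^{1-p/2}\lesssim1$ for all $N$, which is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.S.\ Alberti, \emph{H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients}, arXiv:1604.03741.

\bibitem{Au} P.\ Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem.\ Amer.\ Math.\ Soc.\ 186 (2007).

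\bibitem{BK} S.\ Blunck, P.C.\ Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev.\ Mat.\ Iberoam.\ 19 (2003).

\bibitem{COSY} P.\ Chen, E.M.\ Ouhabaz, A.\ Sikora, L.\ Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J.\ Anal.\ Math.\ 129 (2016).

\bibitem{DOS} X.T.\ Duong, E.M.\ Ouhabaz, A.\ Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J.\ Funct.\ Anal.\ 196 (2002).

\bibitem{EG} A.\ Ern, J.-L.\ Guermond, \emph{Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes}, Comput.\ Methods Appl.\ Math.\ 16 (2016).

\bibitem{FMM} E.\ Fabes, O.\ Mendez, M.\ Mitrea, \emph{Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J.\ Funct.\ Anal.\ 159 (1998).

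\bibitem{Fe} C.\ Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math.\ 124 (1970).

\bibitem{Fr} J.\ Frehse, \emph{An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc.\ Var.\ Partial Differential Equations 33 (2008).

\bibitem{FMP} D.\ Frey, A.\ McIntosh, P.\ Portal, \emph{Conical square function estimates and functional calculi for perturbed Hodge--Dirac operators in $L^p$}, arXiv:1407.4774.

\bibitem{Ga} G.P.\ Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GS} J.\ Geng, Z.\ Shen, \emph{The Neumann problem and Helmholtz decomposition in convex domains}, J.\ Funct.\ Anal.\ 259 (2010).

\bibitem{Gi} M.\ Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GT} D.\ Gilbarg, N.S.\ Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

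\bibitem{Hor} L.\ H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math.\ 104 (1960).

\bibitem{KK} K.\ Kang, S.\ Kim, \emph{Elliptic systems with measurable coefficients of the type of Lam\'e system in three dimensions}, arXiv:1011.3874.

\bibitem{Ku} P.C.\ Kunstmann, \emph{$H^\infty$-calculus for the Stokes operator with Hodge, Navier, and Robin boundary conditions on unbounded domains}, arXiv:2504.18895.

\bibitem{KU} P.C.\ Kunstmann, M.\ Uhl, \emph{$L^p$-spectral multipliers for some elliptic systems}, arXiv:1209.0694.

\bibitem{KU2} P.C.\ Kunstmann, M.\ Uhl, \emph{Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces}, arXiv:1209.0358.

\bibitem{Li} M.W.\ Licht, \emph{Smoothed projections and mixed boundary conditions}, arXiv:1710.06868.

\bibitem{MM} A.\ McIntosh, S.\ Monniaux, \emph{Hodge--Dirac, Hodge--Laplacian and Hodge--Stokes operators in $L^p$ spaces on Lipschitz domains}, Rev.\ Mat.\ Iberoam.\ 34 (2018); arXiv:1608.01797.

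\bibitem{MMo} A.\ McIntosh, A.J.\ Morris, \emph{Finite propagation speed for first order systems and Huygens' principle for hyperbolic equations}, Proc.\ Amer.\ Math.\ Soc.\ 141 (2013).

\bibitem{Sc} S.\ Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, arXiv:2102.07568.

\bibitem{Sh} Z.\ Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann.\ Inst.\ Fourier 55 (2005).

\bibitem{Sl} L.\ Slav\'\i kov\'a, \emph{On the failure of the H\"ormander multiplier theorem in a limiting case}, arXiv:1805.09907.

\end{thebibliography}

\end{document}
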